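# Planar graphs without adjacent triangles are 4-choosable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Wang and Lih (2002) that every planar graph in which no two triangles share an edge is 4-choosable. More strongly, every such graph has Alon–Tarsi number at most 4 and list vertex arboricity at most 2.

## 1. Introduction

Every planar graph is 5-choosable [13], and indeed has Alon–Tarsi number at most 5 [16], but some planar graphs are not 4-choosable [14]. Two cycles are *adjacent* if they share an edge. Wang and Lih [15] posed the following conjecture (see also [11, Conjecture 1.1]).

**Conjecture.** Every planar graph without adjacent triangles is 4-choosable.

To our knowledge, the strongest previous results toward it cover the planar graphs with:

- no two triangles sharing a vertex (Wang and Lih [15]);
- no 4-cycle adjacent to two triangles (Liu and Li [11], who proved DP-4-colourability).

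The second result extends those for planar graphs without 4-cycles (Lam, Xu and Liu [10]) and without a 4-cycle adjacent to a triangle (Borodin and Ivanova [2]).

There are parallel results on partitions into induced forests. Planar graphs in which no two triangles share a vertex have vertex arboricity at most 2 (Chen, Raspaud and Wang [4]). Planar graphs without a 4-cycle adjacent to a triangle have list vertex arboricity at most 2 (Borodin and Ivanova [3]).

We prove the conjecture in a stronger form, and extend both arboricity results.

**Theorem 1.** Let $G$ be a simple planar graph without adjacent triangles.

(a) The graph polynomial $\prod_{uv\in E(G)}(x_u-x_v)$ has a monomial with odd coefficient and all exponents at most 3. Hence $G$ has Alon–Tarsi number at most 4, so it is 4-choosable [1] and 4-paintable [12].

(b) Given any lists of size 2, the vertices can be coloured from their lists so that every colour class induces a forest.

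This follows from a density criterion. Write $e(X)$ for the number of edges inside a vertex set $X$.

**Theorem 2.** Let $G$ be a simple planar graph with a family $\mathcal T$ of pairwise edge-disjoint triangles, and let $t(X)$ count the members of $\mathcal T$ inside $X$. If $2e(X)<4|X|+t(X)$ for every nonempty $X\subseteq V(G)$, then (a) and (b) hold.

**Method.** We start from the approach of Chen and Wang [5] to toroidal graphs without $K_5^-$ and 6-cycles. They use discharging to find a cluster of degree-4 vertices around a triangle, and remove it by an Alon–Tarsi calculation (compare [6]).

In our setting, discharging gives only a triangle with two vertices of degree 4. These cannot simply be removed, but modulo 2 they can be replaced by two edges or by one "virtual" vertex. We control these replacements with the potential method of Kostochka and Yancey [9], using a potential that rewards triangles.

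## 2. Systems

### 2.1 Definitions

A *system* $G$ is a loopless planar multigraph with the following structure.

- Each vertex is *plain*, *special* or *virtual*. Plain and special vertices are called *real*.
- There is a family of pairwise edge-disjoint cycles, called *tiles*. Each tile is a triangle, or a digon (2-cycle) containing a special vertex.
- Virtual vertices are pairwise nonadjacent. Each has degree 4 and lies in two tiles.

Degrees and neighbours are counted with multiplicity. A *double edge* is a pair of parallel edges. A vertex set $X$ is *closed* if it contains all neighbours of its virtual vertices. In that case $G[X]$, with the tiles inside $X$, is a system.

Let $s(X)$ and $t(X)$ count the special vertices and the tiles inside $X$. The *potential* of an arbitrary vertex set $X$ is
$$\rho(X)=4|X|-2s(X)-2e(X)+t(X).$$
It satisfies
$$\rho(X\cup Y)+\rho(X\cap Y)\le \rho(X)+\rho(Y)-e(X\setminus Y,\,Y\setminus X),\tag{1}$$
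where the last term counts the edges between the two sets. This is checked one tile, or one edge outside the tiles, at a time. A triangular tile together with its edges contributes $0,0,-2,-5$ when $0,1,2,3$ of its vertices are present. A digon contributes $-3$, and a single edge $-2$, when both ends are present.

We also use the following observation. Suppose that nonspecial vertices $r\in Y$ and $r'\notin Y$ are joined by a double edge, and that $k$ further edges join $r'$ to $Y$. Every tile through $r'$ inside $Y+r'$ uses one of those $k$ edges, so
$$\rho(Y+r')\le\rho(Y)-k.\tag{2}$$

### 2.2 The polynomial of a system

We use the same letter for a vertex and its variable, and compute in
$$A=\mathbb F_2[V]/(v^4:v\in V).$$
Every linear form has fourth power zero in $A$. Thus substituting linear forms for variables is a well-defined ring homomorphism.

Let $v$ be virtual, with neighbours $b,c$ along one tile and $d,e$ along the other. Put
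$$\varphi_v=(v+b)(v+c)+(v+d)(v+e),\qquad \ell_v=b+c+d+e.$$
Define
$$F_G=\prod_{\substack{uv\in E(G)\\ u,v\text{ real}}}(u+v)\prod_{v\text{ virtual}}\varphi_v\ \in A .$$
This is a homogeneous polynomial in the forms $u+v$. In particular, if it is nonzero, it remains nonzero when any one variable is set to $0$.

We have $\varphi_v=v\ell_v+bc+de$, and the virtual variable $v$ occurs in no other factor. So **if $F_G=0$, the product remains zero when any factors $\varphi_v$ are replaced by $\ell_v$.**

**Lemma 3.** Let $X$ be a nonempty set of variables. Let $P\ne0$ in $A$ be a homogeneous polynomial in the forms $u+v$ with $u,v\in X$. If $Q\in A$ remains nonzero when all variables in $X$ are identified, then $PQ\neq0$.

*Proof.* Fix $w\in X$ and change variables to $y_v=v+w$ for $v\in X-w$. The part of $PQ$ of degree $\deg P$ in the $y_v$ is $P\cdot Q|_{y=0}$. This is a product of nonzero elements in disjoint sets of variables, so it is nonzero. ∎

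### 2.3 Exceptional graphs

A *short link* between $u$ and $v$ is an edge $uv$. A *long link* consists of two new *inner* vertices $p,q$, a double edge $pq$, and the edges $pu,pv,qu,qv$. The following five multigraphs are *exceptional*.

- For $0\le i\le3$, the graph $E_i$ consists of a triangle, the *core*, together with one link between each pair of its vertices. Exactly $i$ of these links are long. Thus $E_0$ is a triangle with every edge doubled.
- The graph $W$ consists of a triangle and a *hub* joined to each vertex of the triangle by a double edge.

All five have minimum degree 4. A system is *admissible* if it has no exceptional subgraph (whatever the vertex types) and $\rho(X)\ge1$ for every nonempty $X$.

**Theorem 4.** If $G$ is an admissible system, then $F_G\ne0$.

We prove this in Sections 3 and 4, after three lemmas on small graphs.

**Lemma 5.** Let $E$ be an exceptional subgraph of a system, with vertex set $Y$, and suppose $\rho(Y)\ge1$. Then $Y$ has no special vertex, $E$ is induced, and one of the following holds.

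1. $E=E_0$, there are two tiles inside $Y$, and $\rho(Y)=2$.
2. $E=E_i$ and $\rho(Y)=1$. The tiles inside $Y$ are the core (suitably chosen among parallel edges) and two triangles $pqu,pqv$ in each long link.
3. $E=W$ and $\rho(Y)=1$. The tiles inside $Y$ are three triangles through the hub.

*Proof.* Let $\rho_0$ be the potential of $Y$ computed using only the edges of $E$ and the tiles made of them. Put $s=s(Y)$. If $Y$ spans $k$ further edges, then $\rho(Y)\le\rho_0-k$.

Suppose $E=E_i$, so that $4|Y|-2|E(E_i)|=-2i$. At most two tiles of $E$ meet the inner vertices $p,q$ of a long link between $u$ and $v$. Otherwise one tile would contain $p$ but not $q$, another would contain $q$ but not $p$, and both would use the single edge $uv$.

Hence $\rho_0\le t_0-2s$, where $t_0$ counts the tiles of $E$ on the three core vertices. Now $t_0\le3$, and $t_0=3$ requires three digons and so $s\ge2$. Therefore $s=0$, and all tiles of $E$ are triangles. For $i=0$ there are one or two of them. For $i\ge1$ we have $t_0\le1$, so equality holds throughout and the tiles are as in case 2.

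Suppose $E=W$, with $t$ tiles. Then $\rho_0=-2-2s+t$ and $t\le4$. Hence $s=0$ and $t=3$. The three triangles cover all nine edges, so each contains the hub.

Finally, $k\ge1$ would force $\rho_0=2$ and $k=1$. The extra edge would then lie in no tile inside $Y$, giving $\rho(Y)=0$. ∎

In this situation, call an edge of $E$ *loose* if it lies in no tile inside $Y$. The loose edges are exactly the short links in case 2. In particular, **no two loose edges are parallel, and a loose edge forces $\rho(Y)=1$.**

A *knot* in a system is one of the following:

- a *3-knot*: an edge $uv$ and double edges $uw,vw$;
- a *4-knot*: two tiles $pqu,pqv$ with $u\ne v$, and an edge $uv$.

**Lemma 6.** In the situation of Lemma 5, a knot remains in $E$ after deleting any one of the following:

(a) a loose edge;

(b) a vertex of degree 4 in $E$, provided $E\neq E_0$;

(c) two edges $bd,be$ with $d\ne e$ that are both loose or lie in one tile, provided $d,e$ are not joined by a double edge.

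*Proof.* In case 2 of Lemma 5, a long link forms a 4-knot with the core edge between its ends. Two short links form a 3-knot with the core. So the core together with any two links contains a knot. This proves (a).

For (b), the vertex is an inner vertex of a long link, the core vertex of $E_1$ off the long link, or a non-hub vertex of $W$. In each case a knot remains.

For (c), note that $E\ne E_0$. Suppose $E=E_i$. If the two edges lie in a long link, then the core and the other two links survive. Otherwise $b,d,e$ are the core vertices and the link between $d$ and $e$ is long, so a 4-knot survives. If $E=W$, then $b$ is the hub, and the other two tiles form a 4-knot with $de$. ∎

**Conventions.** When we modify a system, vertices keep their types, tiles whose edges all survive remain tiles, and new edges lie in no tile, unless stated otherwise. We write $\rho'$ for the potential of the new system. If vertices have been identified, $\widehat Y$ denotes the preimage of a vertex set $Y$.

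**Lemma 7.** In a system $H$, let the nonspecial vertices $u,v,w$ span exactly the five edges of a 3-knot, with single edge $uv$. Suppose they contain a tile $T$. *Fold* $T$: delete its edges and identify $u,v$ to a plain vertex. The result $H'$ is a system, and $F_H=0$ implies $F_{H'}=0$.

*Proof.* The graph $H'$ is a minor of $H$. No other tile contains both $u$ and $v$. The vertex $w$ is not virtual, since its two tiles would then both need the edge $uv$. Thus $H'$ is a system.

If $u,v$ are real, apply Lemma 3 with $P=(u+v)^3$, using the identity
$$(u+v)(u+w)^2(v+w)^2=(u+v)^3(u+w)^2 .$$
If instead $u$, say, is virtual, then its second tile is a triangle $uwz$. So $\ell_u=v+z$, and $F_{H'}=\ell_uF_{H-u}=0$. ∎

## 3. A minimal counterexample

Let $G$ be an admissible system with $F_G=0$ and with vertex set $V$ as small as possible.

We repeatedly use the following consequence of minimality. If a smaller system $G'$ has $F_{G'}=0$ and $\rho'\ge1$ on all nonempty sets, then it has an exceptional subgraph, to which Lemmas 5 and 6 apply.

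**Claim 1.** If $2\le|X|<|V|$, then $\rho(X)\ge3$.

*Proof.* Let $X$ be an inclusion-minimal counterexample. Its nonempty proper subsets have potential at least 2, so $G[X]$ is connected.

*Case 1: some virtual $v\in X$ has degree at most 2 in $G[X]$.* Then $\rho(X-v)\le\rho(X)\le2$. So $X=\{v,r\}$, where $r$ is special and is joined to $v$ by exactly two edges, which do not form a tile. The tiles at $v$ are therefore triangles $vrc$ and $vre$. We have $c\ne e$ because $G$ contains no $E_0$.

Let $G'=G-v+ce$. Since $\ell_v=c+e$, we have $F_{G'}=0$. Consider a set $Y$ containing $c$ and $e$.

- If $r\in Y$, then $\rho'(Y)=\rho(Y+v)\ge1$.
- If $r\notin Y$, then $\rho'(Y)\ge\rho(Y+r+v)+2\ge3$.

By Lemma 5, neither kind of set is the vertex set of an exceptional subgraph. So $G'$ is admissible, a contradiction.

*Case 2: every virtual vertex of $X$ has degree at least 3 in $G[X]$.* Contract $X$ to a special vertex $w$, deleting loops. A triangular tile with exactly two vertices in $X$ becomes a digon at $w$, which we keep as a tile. The result is a system $G'$, and for $w\in Y$,
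$$\rho'(Y)=\rho(\widehat Y)-\rho(X)+2\ge1 .$$
By Lemma 5, no exceptional subgraph contains $w$. Hence $G'$ is admissible and $F_{G'}\ne0$.

Obtain $X^\circ$ from $X$ by deleting the virtual vertices that have a neighbour outside $X$. This set is closed and nonempty, and $F_{G[X^\circ]}\ne0$ by minimality. In $F_G$, replace $\varphi_v$ by $\ell_v$ for each $v\in X\setminus X^\circ$. This gives an equation $F_{G[X^\circ]}Q=0$.

Now identify the variables of $X^\circ$ with $w$. Each of these forms $\ell_v$ becomes $w+c$, where $c$ is the unique neighbour of $v$ outside $X$. Thus $Q$ becomes $F_{G'}\neq 0$, contradicting Lemma 3. ∎

**Claim 2.** A real vertex with no double edge to a virtual vertex has degree at least 4.

*Proof.* Suppose such a vertex $z$ has degree at most 3. Delete $z$ and its virtual neighbours, leaving a closed set $X$. In $F_G$, replace $\varphi_v$ by $\ell_v$ for each of these neighbours. The result is $F_{G[X]}$ times a monic polynomial in $z$ of degree at most 3. It is nonzero, a contradiction. ∎

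**Claim 3.** No knot has as its vertex set a proper subset $X$ of $V$.

*Proof for 3-knots.* Let $X=\{u,v,w\}$, labelled as in the definition. Here $e(X)\ge5$ and $t(X)\le e(X)/2$, with $t(X)\le e(X)/3$ if $s(X)=0$. So Claim 1 forces $s(X)=0$, $e(X)=5$ and $t(X)=1$.

Fold the tile, obtaining $G'$ with identified vertex $u^*$. By Lemma 7, $F_{G'}=0$. For $u^*\in Y$, inequality (2) gives
$$\rho'(Y)\ge\rho'(Y\cup\{w\})=\rho(\widehat Y\cup\{w\})+1\ge2 .$$
Hence $G'$ has an exceptional subgraph. It contains $u^*$, so it is a copy of $E_0$ made of two tiles.

If its vertices are $u^*,w,z$, these tiles come from tiles $uwz$ and $vwz$, and $G$ contains $W$. Otherwise its vertices are $u^*,p,q$ with $p,q\ne w$. Each tile then comes from a triangle $upq$ or $vpq$, and $G$ contains $E_0$ or $E_1$. All of these are impossible.

*Proof for 4-knots.* Let $X=\{p,q,u,v\}$, labelled as in the definition. If $X$ spans $k$ further edges, then $\rho(X)=4-2s(X)-2k+t'$, where $t'$ counts the tiles formed from these edges and $uv$. We have $t'\le(k+1)/2$, with $t'\le(k+1)/3$ if $s(X)=0$. So Claim 1 forces $s(X)=k=0$.

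Form $G'$ as follows. Delete the six edges of the two tiles. Identify $p,u$ to a plain vertex $u^*$, and $q,v$ to a plain vertex $v^*$. Add a new edge $u^*v^*$.

We check that $G'$ is a system with $F_{G'}=0$. At most one vertex of the clique $X$ is virtual, so by symmetry we may assume that $p,v$ are real. Then $G'$ arises by adding a parallel edge $pv$, folding $pqv$, and folding the image of $pqu$. Lemma 7 applies to both folds.

If $Y$ contains both $u^*$ and $v^*$, then $\rho'(Y)=\rho(\widehat Y)$. Together with (2), this shows $\rho'\ge1$ on all nonempty sets. So $G'$ has an exceptional subgraph $E$, and its vertex set $Y$ meets $\{u^*,v^*\}$. The preimage of $Y\cup\{u^*,v^*\}$ has potential at most 2, so it equals $V$ by Claim 1.

Suppose that $v^*\notin Y$, say. Let $k'$ count the edges at $v^*$ other than the two to $u^*$. Claim 2, applied to $v$, gives $k'\ge1$. By (2), $k'=1$ and $\rho'(Y)=2$. Every edge inside $Y$ then lies in a tile inside $Y$, and there are no special vertices, so no tile contains $v^*$. Thus $\rho'(Y+v^*)=0$, a contradiction.

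Therefore $G'=E$. The new edge is loose, so $G'$ is some $E_i$, and its core comes from a tile $uvw$ of $G$. The other two links come from links in $G$ joining $w$ to some $r\in\{u,p\}$ and some $r'\in\{v,q\}$. Here we use that the two edges at an end of a long link lie in one tile. There are three possibilities.

- If $(r,r')=(u,v)$, then $G$ is exceptional.
- If $(r,r')=(p,q)$, then $G$ has a $K_5$ minor.
- Otherwise, repeat the construction with $p$ and $q$ interchanged. The argument above shows that the resulting graph is exceptional. But one of its identified vertices has degree 3.

Each is a contradiction. ∎

**Claim 4.** Let $X\subsetneq V$ be closed, and let $u,v\in X$ be distinct real vertices such that $G[X]+uv$ is planar. Then $(u+v)F_{G[X]}\ne0$.

*Proof.* By Claim 1, all nonempty sets have positive potential in $G[X]+uv$. An exceptional subgraph would contain the new edge as a loose edge, contradicting Lemma 6(a) and Claim 3. So this smaller system is admissible. ∎

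**Claim 5.** Every virtual vertex has four distinct neighbours. Hence, by Claim 2, $G$ has minimum degree at least 4.

*Proof.* Suppose a virtual vertex $v$ has a repeated neighbour. Then $\ell_v$ is zero or the sum of two distinct neighbours. Since $\ell_vF_{G-v}=0$, Claim 4 excludes the second option. So the neighbours are $r,r,r',r'$.

If $r=r'$, then $\rho(\{v,r\})=0$. If $r\ne r'$ and the tiles at $v$ are triangles, they form $E_0$. So the tiles are digons, $r$ and $r'$ are distinct special vertices, and $\rho(\{v,r,r'\})\le2$. By Claim 1, $V=\{v,r,r'\}$. As $\rho(V)\ge1$, there is no edge $rr'$. But then $F_G=(r+r')^2\ne0$. ∎

Call a vertex *low* if it is nonspecial and has degree 4.

**Claim 6.** Some triangular tile has two low vertices.

*Proof.* Give charge $2-\deg v$ to each special vertex $v$, charge $4-\deg v$ to each other vertex, and charge 1 to each tile. The total is $\rho(V)\ge1$.

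Suppose the claim fails. A tile containing a special vertex sends 1 to one such vertex. Any other tile has two vertices of degree at least 5, and sends $\frac12$ to each of two such vertices.

A vertex of degree $d$ lies in at most $\lfloor d/2\rfloor$ tiles. So a special vertex ends with at most $2-d+\lfloor d/2\rfloor\le0$. A nonspecial vertex with $d\ge5$ ends with at most $4-d+\frac12\lfloor d/2\rfloor\le0$. Tiles and low vertices end with 0. This contradicts the positive total. ∎

## 4. Proof of Theorem 4

Choose a tile $T=xya$ with $x,y$ low, and with $x$ virtual if possible. An edge between a virtual vertex and a low vertex always lies in a triangular tile. So if $x$ is not virtual, then $x$, $y$ and all their neighbours are real. In either case, $y$ is plain and all neighbours of $x$ are real.

Put $V_0=V\setminus\{x,y\}$ and $G_0=G[V_0]$. When $V_0$ is closed, as it is when $x$ is plain, write $F_0=F_{G_0}$.

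### Step 1. There is only one edge $xy$.

Suppose not. Then $x$ is plain by Claim 5, and there are exactly two edges $xy$ by Claim 1. Let $xb$ and $yd$ be the fourth edges at $x$ and $y$. Since $G$ contains no $E_0$, we may assume $b\ne a$. We have
$$F_G=(x+y)^2(x+a)(x+b)(y+a)(y+d)F_0 .$$
After the substitution $x\mapsto x+a$, $y\mapsto y+a$, the coefficient of $x^3y^2$ is $(a+b)F_0$. This is nonzero by Claim 4, a contradiction.

From now on, let the edges at $x$ and $y$ outside $T$ be $xb,xc$ and $yd,ye$. The vertices $a,b,c,d,e$ lie in $V_0$ and need not be distinct. Put
$$f(z)=(z+b)(z+c),\qquad g(z)=(z+d)(z+e).$$

### Step 2. The multisets $\{b,c\}$ and $\{d,e\}$ differ.

Suppose they are equal, so that $V_0$ is closed. If $a=b=c$, then $\rho(\{x,a\})\le2$, contradicting Claim 1. If exactly two of $a,b,c$ coincide, that vertex forms a 3-knot with $x,y$, contradicting Claim 3. So $a,b,c$ are distinct.

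In $F_G$, take the coefficient of $x^3$ if $x$ is plain, or of $x$ if $x$ is virtual. This gives
$$(y+a+b+c)(y+a)(y+b)(y+c)F_0=0 .$$
The coefficient of $y^2$ then gives
$$(a^2+b^2+c^2+ab+ac+bc)F_0=0.\tag{3}$$

Fix a plane embedding. The edge $xy$ and the paths $xay,xby,xcy$ cut the sphere into four regions. Rename $a,b,c$ as $m_1,m,m_2$, in their order around $x$ starting from $xy$. Then $G_0$ is the union of induced subgraphs $G_1\ni m_1$ and $G_2\ni m_2$ that meet only in the real vertex $m$. Their vertex sets are closed, and $F_0=F_{G_1}F_{G_2}$.

Set $m=0$ in (3) to obtain $(m_1^2+m_1m_2+m_2^2)F_{G_1}F_{G_2}=0$. Separating terms by their degree in the variables of $G_1-m$ gives
$$(m_1F_{G_1})(m_2F_{G_2})=0 .$$
By Claim 4, each $(m_i+m)F_{G_i}$ is nonzero, and it remains so at $m=0$. The two factors involve disjoint variables, so this is a contradiction.

### Step 3. An identity when $x$ is plain.

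If $x$ is plain, then $F_G=(x+y)(x+a)(y+a)f(x)g(y)F_0$. Put
$$\sigma=b+c,\quad \pi=f(a),\quad \sigma'=d+e,\quad \pi'=g(a).$$
Substituting $x\mapsto x+a$ and $y\mapsto y+a$ gives
$$(x+y)(x^3+\sigma x^2+\pi x)(y^3+\sigma'y^2+\pi'y)F_0=0 .$$
The coefficients of $x^3y^3$, $x^3y^2$ and $x^2y^3$ show that $\sigma+\sigma'$, $\sigma\sigma'+\pi'$ and $\sigma\sigma'+\pi$ all annihilate $F_0$. Since $f(z)+g(z)=(\sigma+\sigma')(z+a)+\pi+\pi'$, we conclude that
$$\bigl(f(z)+g(z)\bigr)F_0=0\tag{4}$$
for a new variable $z$.

### Step 4. The vertex $x$ is plain, and one of $x,y$ lies in no tile besides $T$.

Suppose instead that $x$ is virtual, or that $x$ and $y$ each lie in a second tile. Delete the edges of $T$ and identify $x,y$ to a vertex $m$. Make $m$ plain if $x$ is virtual, and virtual otherwise. The result is a system $G'$.

*We show that $F_{G'}=0$.* If $x$ is plain, this is (4). If $x$ is virtual, write
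$$F_G=\bigl[(x+y)(x+a)+f(x)\bigr](y+a)HR,$$
where $H$ is the product of the remaining factors involving $y$.

If $d,e$ are real, then $H=g(y)$. If $d$, say, is virtual, then $yde$ is a tile and $H=(y+e)\varphi_d$. In that case the coefficient of the variable $d$ in $H$ is $(y+e)\ell_d$, which is monic quadratic in $y$ by Claim 5.

Substituting $x=a$ gives $f(a)(y+a)HR=0$. Take the coefficient of $y^3$, after first taking that of $d$ if $d$ is virtual. This gives $f(a)R=0$. Next, the coefficient of $x$ in $F_G$ gives
$$0=(y+a+b+c)(y+a)HR=\bigl(f(y)+f(a)\bigr)HR=f(y)HR .$$
The last expression is $F_{G'}$, with $y$ in place of $m$.

*We show that $G'$ is admissible.* Let $m\in Y$. If $a\in Y$, then $\rho'(Y)=\rho(\widehat Y)+1$. Otherwise $\rho'(Y)=\rho(\widehat Y)-2\ge1$ by Claim 1.

An exceptional subgraph must contain $m$ and all four of its edges. By Lemma 6(b) and Claim 3, it is $E_0$. So $m$ has double edges to two nonspecial vertices $r,r'$. The second tile at $x$ is then a triangle, and $\{b,c\}=\{r,r'\}=\{d,e\}$, contrary to Step 2.

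Thus $G'$ is a smaller counterexample, a contradiction.

### Setup for the remaining steps

By symmetry, assume that $x$ lies in no tile besides $T$. Put $\tau=1$ if $y$ lies in a second tile, and $\tau=0$ otherwise. From (4),
$$(b+c+d+e)F_0=0,\qquad g(b)F_0=g(c)F_0=f(d)F_0=f(e)F_0=0.\tag{5}$$
Moreover,
$$\rho(Y)\ge5-\tau\quad\text{whenever }\{b,c,d,e\}\subseteq Y\subseteq V_0.\tag{6}$$
Indeed, if $a\notin Y$, then $\rho(Y)-2+\tau=\rho(Y+x+y)\ge3$ by Claim 1. If $a\in Y$, then $\rho(Y)-5+\tau=\rho(Y+x+y)\ge1$.

Every graph constructed below is a minor of $G$, and hence planar.

### Step 5. The vertices $b,c,d,e$ are distinct.

Otherwise $b+c+d+e$ is zero or a sum of two distinct variables. The latter contradicts (5) and Claim 4. By Step 2, it follows that $b=c\ne d=e$.

Add two edges $bd$ to $G_0$. If $\tau=1$, then $d$ is special, and we make the new pair a tile. The resulting system has polynomial $g(b)F_0=0$, and its potentials are positive by (6).

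So it has an exceptional subgraph, which must contain $b$ and $d$. By Lemma 5, $d$ is not special, so $\tau=0$. The two new edges are then parallel and loose, which is impossible.

### Step 6. If $d,e$ are both plain, they are not joined by a double edge.

Suppose they are. By Claim 1, there are exactly two edges $de$. Put $\delta=d+e$ and write $(b+c)F_0=\delta^2Q$, where $Q$ is the product of the other factors. Since $\delta^2F_0=0$, equation (5) gives
$$\delta^3Q=\delta(b+c+\delta)F_0=0 .$$
By Lemma 3, $Q$ vanishes when $d$ and $e$ are identified.

Form $G'$ from $G_0+bc$ by contracting $\{d,e\}$ to a plain vertex $w$ and deleting loops. Discard the tiles of $G_0$ of the form $dez$. There are at most $2-\tau$ of them. If such a vertex $z$ was virtual, make it plain.

This last change only multiplies the polynomial by $(z+w)^2$, because
$$(z+w)^2\bigl[(z+w)^2+h\bigr]=(z+w)^2h$$
for every $h$. Hence $G'$ is a system with $F_{G'}=0$.

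Sets avoiding $w$ have positive potential and span no exceptional subgraph, as in the proof of Claim 4. For $w\in Y$,
$$\rho'(Y)=\rho(\widehat Y)-j-2\varepsilon .$$
Here $j\le2-\tau$ counts the discarded tiles inside $\widehat Y$, and $\varepsilon$ is 1 if $b,c\in Y$ and 0 otherwise. Claim 1 and (6) give $\rho'(Y)\ge1$.

So some set $Y\ni w$ is the vertex set of an exceptional subgraph. A discarded tile inside $\widehat Y$ would leave two parallel loose edges, so $j=0$. If $\varepsilon=0$, then $\rho'(Y)\ge3$. If $\varepsilon=1$, then $\rho'(Y)\ge2$ although the new edge $bc$ is loose. Both contradict Lemma 5.

When $\tau=0$, the same conclusion holds for $b,c$ by symmetry.

### Step 7. The final contradiction.

For $r\in\{b,c\}$, add the edges $rd,re$ to $G_0$. If $\tau=1$, make them a tile together with the edge $de$ from the second tile at $y$. By (5), the resulting system has polynomial zero.

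Suppose all its nonempty sets have positive potential. Then it has an exceptional subgraph, which is induced and contains one or both new edges. By Lemma 6(a), or by Lemma 6(c) and Step 6, a knot lies in $G_0$. This contradicts Claim 3.

So some nonempty $Z_r\subseteq V_0$ has new potential at most 0. One new edge lowers the potential by only 2, so Claim 1 shows that
$$r,d,e\in Z_r,\qquad \rho(Z_r)\le4-\tau .$$
By (6), $c\notin Z_b$ and $b\notin Z_c$.

*Suppose $\tau=1$.* Since $d,e\in Z_b\cap Z_c$, Claim 1 and (1) give $\rho(Z_b\cup Z_c)\le3+3-3=3$. This contradicts (6).

*Suppose $\tau=0$.* By symmetry, there are also sets $Z_d,Z_e\subseteq V_0$ of potential at most 4 that meet $\{b,c,d,e\}$ in exactly $\{b,c,d\}$ and $\{b,c,e\}$, respectively. Put
$$C=Z_c\cap Z_d,\qquad C'=Z_c\cap Z_e,\qquad U=Z_b\cup C .$$
By (1) and (6), both $\rho(C)$ and $\rho(C')$ are at most $4+4-5=3$. The set $U$ contains $b,c,d,e$, so
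$$5\le\rho(U)\le7-\rho(Z_b\cap C)-e(Z_b\setminus C,\,C\setminus Z_b).$$
The set $Z_b\cap C$ contains $d$, and single vertices have potential at least 2. So Claim 1 forces $Z_b\cap C=\{d\}$ and $\rho(U)=5$, and there is no edge between $Z_b-d$ and $C-d$.

The set $U\cap C'$ avoids $d$, and it contains both $e\in Z_b$ and $c\in C$. It therefore splits into two nonempty parts with no edge between them, so its potential is at least 4. By (1),
$$\rho(U\cup C')\le5+3-4=4 .$$
This contradicts (6), and Theorem 4 is proved. ∎

## 5. Proofs of Theorems 2 and 1

**Proof of Theorem 2.** Make every vertex plain and take $\mathcal T$ as the family of tiles. All nonempty sets have positive potential, and a simple graph has no exceptional subgraph. By Theorem 4, $F_G\ne0$ in $A$, which is exactly (a).

For (b), we use a multiplicity form of the Nullstellensatz argument (compare [8]). Regard the colours as elements of a field $K$ of characteristic 2, and let $v$ have the list $\{\alpha_v,\beta_v\}$. Let $P\in K[x]$ be the graph polynomial, and let $I$ be the ideal generated by the polynomials $(x_v-\alpha_v)^2(x_v-\beta_v)^2$.

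Reduction modulo $I$ replaces each monomial having an exponent at least 4 by terms of smaller total degree. Since $P$ is homogeneous, the monomial given by (a) survives. Thus $P\notin I$.

By the Chinese remainder theorem,
$$K[x]/I\cong\prod_{\gamma}K[x]\big/\bigl((x_v-\gamma_v)^2:v\in V(G)\bigr),$$
where $\gamma$ ranges over all choices of colours from the lists. Choose $\gamma$ such that $P$ is nonzero in the corresponding factor.

In that factor, $(x_u+x_v)^2=0$ whenever $\gamma_u=\gamma_v$. Along any cycle, one edge form $x_u+x_v$ is the sum of the others. So the product of the edge forms of a monochromatic cycle would be zero. That product divides $P$, so $\gamma$ has no monochromatic cycle. ∎

**Proof of Theorem 1.** Let $\mathcal T$ consist of all triangles of $G$. They are edge-disjoint by hypothesis. It suffices to check the inequality of Theorem 2 when $G[X]$ is connected, and it is immediate when $|X|\le3$.

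Otherwise, embed $G[X]$ in the plane with $N$ faces. Distinct faces of length 3 are bounded by distinct triangles, so $2e(X)\ge4N-t(X)$. Euler's formula $N=2-|X|+e(X)$ now gives
$$4|X|-2e(X)+t(X)\ge8 .$$
Theorem 2 applies. ∎

**Remark.** The bound 4 is best possible, since some triangle-free planar graphs are not 3-choosable [7]. We make no claim about the DP-colouring analogue of the conjecture.
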